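\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\parskip=\medskipamount
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbf{H}^2}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Return graphs and boundary amenability]
{Return graphs and boundary amenability of the mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamenst\"adt's theorem that the mapping class
group of a non-exceptional surface of finite type acts topologically
amenably on the space of complete geodesic laminations. First returns to
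shrinking transversals attach to each maximal lamination a family of
graphs indexed by $\mathbb{N}^d$. Far from the coordinate hyperplanes,
this family is canonical up to translation, and averaging it over cubes
proves the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a countable set $Z$, write $\Prob(Z)\subset\ell^1(Z)$ for the set of
probability measures on $Z$, with the $\ell^1$-norm $\Vert\,\Vert$. An
action of a countable group $\Gamma$ by homeomorphisms on a compact
Hausdorff space $X$ is \emph{topologically amenable} if there are
continuous maps $\xi_n:X\to\Prob(\Gamma)$ such that
\[\sup_{x\in X}\Vert\phi\,\xi_n(x)-\xi_n(\phi x)\Vert\to0\quad(n\to\infty)\]
for every $\phi\in\Gamma$. Groups which have such an action are called
\emph{boundary amenable}. We refer to \cite{AR00} for the general theory.

Throughout, $S$ is an oriented surface of genus $g$ with $k$ punctures,
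where $3g-3+k\geq2$, and $\MCG$ is its mapping class group. We give $S$ a
complete hyperbolic metric of finite area. A \emph{geodesic lamination}
is a non-empty compact disjoint union of complete simple geodesics, its
\emph{leaves}. It is \emph{maximal} if each complementary region is an
ideal triangle or a once punctured monogon, and \emph{complete} if in
addition it is a Hausdorff limit of simple closed geodesics. With the
Hausdorff topology, the complete laminations form a compact metrizable
$\MCG$-space $\CL$. Our aim is a short proof of the following result,
which for $X=\CL$ is the main theorem of Hamenst\"adt's paper \cite{H09}.

\begin{theorem}\label{main}
Let $X$ be a compact $\MCG$-invariant set of maximal geodesic laminations
on $S$, for instance $X=\CL$. Then the action of $\MCG$ on $X$ is
topologically amenable.
\end{theorem}

An amenable action restricts to an amenable action of any subgroup, and
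Higson \cite{Hi00} showed that boundary amenable groups satisfy the
Novikov conjecture. So the consequence drawn in \cite{H09} follows.

\begin{coro}
All subgroups of $\MCG$ are boundary amenable and satisfy the Novikov
conjecture on higher signatures.
\end{coro}

The proof in \cite{H09} builds a model of $\MCG$ from train tracks, shows
that cones of splitting sequences are quasi-isometrically embedded in it,
and applies an averaging method of Kaimanovich \cite{Ka04}. Boundary
amenability of $\MCG$ was found independently by Kida \cite{Ki08}. It also
follows from \cite{BBF15}, from \cite{SW17} and, for punctured surfaces,
from \cite{BGH22}.

The simplest earlier proof for the action on $\CL$ that we know is due to
Przytycki and Sabok \cite{PS21}, and it is the work closest to ours. They
use the unicorn paths of \cite{HPW15,Ph17} to show that the action on the
Gromov boundary of the arc graph is hyperfinite. They pass from there to
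the boundary of the curve graph, then to closed surfaces, and then, by a
decomposition into subsurfaces, to $\CL$. Finally they combine
hyperfiniteness with amenability of the point stabilizers through theorems
from \cite{AEG94} and \cite{AR00}. Their hyperfiniteness theorem is an
additional conclusion which we do not recover.

Our argument treats all surfaces and all maximal laminations at once. A
maximal lamination $\lambda$ has finitely many leaves which are closed or
which bound a complementary region. Put a short transversal across each of
them. In the universal covering, join two lifts of these transversals if a
leaf runs directly from one to the other. This gives a connected graph
with a free cocompact action of $\pi_1(S)$, and any such graph has finite
stabilizer in $\MCG$. Now move each of the $d$ endpoints of the
transversals inwards, independently of the others, along a sequence of
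closest returns. We obtain a family of graphs indexed by $\mathbb{N}^d$.
Changing the transversals merely translates this family, at least where
all indices are large. Hence its averages over the cubes
$\{1,\dots,n\}^d$ are asymptotically equivariant.

No train tracks, curve or arc graphs, subsurface decompositions or results
on Borel equivalence relations are needed, and nothing has to be known
about the stabilizers of laminations. We use only the textbook facts
recalled in Section 2 and the Hahn--Banach theorem.

Several ingredients are borrowed. Closest returns are the corners of
unicorn arcs, and inducing on shrinking transversals is the idea of Rauzy
induction \cite{Ra79}. The proof of Lemma \ref{translate} adapts the
rectangle argument by which Przytycki and Sabok show, in Section 3 of
\cite{PS21}, that unicorn paths have common tails. Exact agreement of
tails also appears in \cite{Ag11} and \cite{BGH22}. Our family of graphs
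plays the part of a flat cone in \cite{H09}. What we add is the use of the
whole return graph, with one parameter for each endpoint. This is what
makes the reductions in \cite{PS21} unnecessary.

Section 2 collects preliminaries on laminations and graphs. Return graphs
are constructed and compared in Section 3, and Theorem \ref{main} is
deduced in Section 4. The appendix contains a proof of the known fact that
Borel maps and pointwise convergence suffice for topological amenability.

\section{Geodesic laminations and marked graphs}

In this section we fix notation and prove two elementary lemmas. Write
$S=\HH/G$ with $G\cong\pi_1(S)$. The preimage in $\HH$ of a set
$A\subset S$ is denoted by $\tilde A$, and $\mathbb{N}=\{1,2,\dots\}$.

\subsection{Special leaves}

We use the following standard facts (see \cite{CB88,CEG87}). A geodesic
lamination $\lambda$ is nowhere dense in $S$ and in every transverse arc.
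The leaf through a point $x\in\tilde\lambda$ depends continuously on
$(\lambda,x)$. There are finitely many complementary regions, and their
completions are hyperbolic surfaces of finite area with finitely many
geodesic sides. These sides, and also their lifts, are the \emph{boundary
leaves}. Each end of a non-closed side is asymptotic to an adjacent side.
Every lamination contains a \emph{minimal} one, that is, one without
proper sublaminations. A minimal lamination which does not cross a
geodesic pants decomposition is one of the pants curves.

If $\lambda$ is maximal, then each component of $\HH-\tilde\lambda$ is an
ideal triangle or the universal covering of a once punctured monogon. In
both cases any two sides are connected by a finite chain of sides in which
neighbors are asymptotic. No boundary leaf of $\lambda$ is closed.

Call a leaf \emph{special} if it is a boundary leaf or a closed leaf.
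There are finitely many special leaves in $S$.

\begin{lemma}\label{special}
Let $\lambda$ be a maximal geodesic lamination.
\begin{enumerate}
\item Every half-leaf of $\lambda$ accumulates on some special leaf.
\item There is a geodesic pants decomposition $P$ none of whose curves is
a leaf of $\lambda$. Any such $P$ crosses every leaf.
\end{enumerate}
\end{lemma}
\begin{proof}
The accumulation points of a half-leaf form a lamination, which contains a
minimal lamination $\mu$. If $\mu$ is a closed leaf, then (1) holds.
Otherwise let $\ell$ be a side of a component $D$ of $\HH-\tilde\mu$. Both
ends of $\ell$ are asymptotic to other sides of $D$, so the endpoints of
$\ell$ are isolated in the ideal boundary of $D$. Hence no sequence of
geodesics in $D$ converges to $\ell$. Thus $\ell$ is isolated in
$\tilde\lambda$ on the side of $D$ and is a boundary leaf of
$\tilde\lambda$. This gives (1).

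For (2), extend the closed leaves to a pants decomposition $P_0$. Replace
its curves one at a time, each by a simple closed geodesic which crosses
it and misses the other curves present at that stage. The resulting
decomposition has no curve in common with $P_0$, and hence none with
$\lambda$. A pants decomposition with this last property crosses every
minimal sublamination of $\lambda$, and so it crosses every leaf.
\end{proof}

\subsection{Marked graphs}

A \emph{marked graph} is a connected locally finite simplicial graph with
an action of $G$ which is free on the vertices and has finitely many
vertex orbits. We identify marked graphs which are equivariantly
isomorphic, and we denote the resulting set by $\cZ$.

The natural homomorphism $\MCG\to\mathrm{Out}(G)$ is injective (Theorems
8.1 and 8.8 of \cite{FM12}). If $\phi\in\MCG$ is represented by
$\alpha\in\mathrm{Aut}(G)$ and $T\in\cZ$, let $\phi T$ be the same graph
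with $\gamma\in G$ acting as $\alpha^{-1}(\gamma)$. This defines an action
of $\MCG$ on $\cZ$.

\begin{lemma}\label{finite}
The set $\cZ$ is countable, and the stabilizer in $\MCG$ of each
$T\in\cZ$ is finite.
\end{lemma}
\begin{proof}
If $v_1,\dots,v_r$ represent the vertex orbits, then $T$ is determined by
the finite sets $\{\gamma\in G\mid \gamma v_j\text{ is adjacent to }v_i\}$.
So $\cZ$ is countable.

The normalizer $N$ of $G$ in $\mathrm{Aut}(T)$ permutes the finitely many
$G$-orbits of vertices and of oriented edges. Suppose that $f\in N$
preserves each of them. After composing $f$ with an element of $G$, we may
assume that it fixes a vertex. Distinct edges issuing from a vertex lie in
distinct orbits, so $f$ fixes all neighbors of any vertex that it fixes.
As $T$ is connected, $f$ is the identity. Therefore $N/G$ is finite. If
$\phi T=T$, then $\alpha$ is conjugation by an element of $N$, so $\phi$
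lies in the image of $N/G\to\mathrm{Out}(G)$.
\end{proof}

\section{Return graphs}

The aim of this section is to attach to a maximal geodesic lamination
$\lambda$ a map $\mathbb{N}^d\to\cZ$, and to see how this map depends on
the choices made.

\begin{definition}
A \emph{section} $I$ for $\lambda$ consists of pairwise disjoint compact
embedded geodesic arcs $I_\ell\subset S$ transverse to $\lambda$, one for
each special leaf $\ell$, and of a point $p_\ell\in\ell$ in the interior
of each $I_\ell$. The \emph{return graph} $T(I)$ has the lifts of the arcs
$I_\ell$ to $\HH$ as its vertices. Two distinct vertices are adjacent if
some boundary leaf of $\tilde\lambda$ meets both of them and meets no
other vertex in between.
\end{definition}

\begin{lemma}\label{marked}
The return graph $T(I)$ is a marked graph.
\end{lemma}
\begin{proof}
The group $G$ acts freely on the vertices, with finitely many orbits. A
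leaf which passes close enough to $p_\ell$ crosses the interior of
$I_\ell$. So by Lemma \ref{special}, every half-leaf crosses the interior
of some $I_\ell$ at a positive time. Since crossing is an open condition
and the unit tangent vectors of $\lambda$ form a compact set, the first
such time is uniformly bounded. Adjacent vertices are therefore at bounded
distance in $\HH$, and $T(I)$ is locally finite.

Let $D$ be a component of $\HH-\tilde\lambda$. The vertices met by one
side of $D$ lie in one component of $T(I)$. Two asymptotic sides meet a
common vertex. Indeed, by Lemma \ref{special}, arbitrarily far out towards
their common endpoint one of them passes arbitrarily close to lifts of
some $p_\ell$, and then the other passes arbitrarily close to the same
lifts. Hence all vertices which meet a side of $D$ lie in one component
$c(D)$ of $T(I)$.

Let $x\in\tilde\lambda$. The leaf through $x$ crosses the interior of some
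vertex, and so does every leaf which meets a small enough ball $B$ about
$x$. A region $D$ which meets $B$ has a side which meets $B$, so $c(D)$ is
the same for all such $D$. As the regions are dense, $c$ extends to a
locally constant function on $\HH$, and thus it is constant. Finally, each
vertex meets both $\tilde\lambda$ and its complement, so it meets a
boundary leaf. It follows that $T(I)$ is connected.
\end{proof}

We next shrink the arcs of a section. The point $p_\ell$ divides
$I_\ell-\{p_\ell\}$ into two \emph{halves}, one on each side of $\ell$. We
index the halves by the finite set $\Sigma$ of pairs consisting of a
special leaf and one of its two sides. If $b$ is a boundary leaf of
$\lambda$, then the two half-leaves of $b$ which start at $p_b$ are called
\emph{rays}. Call $I$ \emph{short} if, whenever a ray meets a half of some
$I_\ell$, its intersection with this half accumulates at $p_\ell$. There
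are only finitely many rays, so every section becomes short once its arcs
are made small enough.

\begin{definition}
A point $x$ in a half of $I_\ell$ is a \emph{record} if it lies on a
boundary leaf $b$ and the segment of $b$ from $p_b$ to $x$ misses the open
subarc $(p_\ell,x)$ of $I_\ell$.
\end{definition}

Let $I$ be short and let $s\in\Sigma$ be a half of $I_\ell$. The records
on a given ray are those of its visits to $s$ which are closer to $p_\ell$
than all earlier ones. A compact segment of the ray meets $s$ finitely
often. So if the ray meets $s$ at all, then its records in $s$ form an
infinite sequence which converges to $p_\ell$. Now if $\lambda$ meets $s$,
then so does a boundary leaf, and hence a ray. In this case we can list
all records in $s$ as a sequence
\[x_s(1),\ x_s(2),\ x_s(3),\ \dots\]
which converges strictly monotonically to $p_\ell$. If $\lambda$ misses
$s$, let $x_s(j)$ be any sequence in $s$ which converges strictly
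monotonically to $p_\ell$. This choice will not affect any return graph.

For $m=(m_s)\in\mathbb{N}^\Sigma$, let $I(m)$ be the section obtained by
cutting off each half $s$ at the point $x_s(m_s)$. By Lemma \ref{marked}
we get a map
\[T_I:\mathbb{N}^\Sigma\to\cZ,\qquad T_I(m)=T(I(m)).\]
The next lemma is the main step of the proof.

\begin{lemma}\label{translate}
For any two short sections $I,I'$ for $\lambda$ there is
$a\in\mathbb{Z}^\Sigma$ such that $T_{I'}(m)=T_I(m+a)$ whenever all
coordinates of $m$ are sufficiently large.
\end{lemma}
\begin{proof}
For each special leaf $\ell$ choose a compact embedded arc
$e_\ell\subset\ell$, possibly a point, which joins $p_\ell$ to $p'_\ell$.
These arcs are pairwise disjoint. So for small $\epsilon$, their open
$\epsilon$-neighborhoods $U_\ell$ are pairwise disjoint embedded discs
whose lifts to $\HH$ are convex. Call the components of
$\lambda\cap U_\ell$ \emph{plaques}. Sliding along plaques defines a
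homeomorphism $x\mapsto x'$ from a neighborhood of $p_\ell$ in
$\lambda\cap I_\ell$ onto a neighborhood of $p'_\ell$ in
$\lambda\cap I'_\ell$. It preserves the sides of $\ell$ and the order on
each side.

We claim that a point $x\neq p_\ell$ close to $p_\ell$ is a record for $I$
if and only if $x'$ is a record for $I'$. We may assume that $x$ lies on a
boundary leaf $b$. The open arcs $(p_\ell,x)\subset I_\ell$ and
$(p'_\ell,x')\subset I'_\ell$ meet the same plaques, namely those which
separate $e_\ell$ from the plaque of $x$ in $U_\ell$. Suppose that such a
plaque $Q$ is contained in $b$. It is an interval in the line $b$ which is
disjoint from the plaque containing $x$ and $x'$. It is also disjoint from
the interval $e_b$ containing $p_b$ and $p'_b$, because either $b=\ell$ or
$e_b$ misses $U_\ell$. Therefore $Q$ lies between $p_b$ and $x$ on $b$
exactly when it lies between $p'_b$ and $x'$. The claim follows.

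Let $s\in\Sigma$ be a side of $\ell$. If $\lambda$ accumulates on $\ell$
from this side, then by the claim there is $a_s\in\mathbb{Z}$ such that
for all large $j$, the $j$-th record of $I'$ in $s$ lies on the same
plaque as the $(j+a_s)$-th record of $I$ in $s$. Otherwise the half $s$
misses $\lambda$ in both sections, since they are short, and we put
$a_s=0$.

If all coordinates of $m$ are large, then the arcs $I(m+a)_\ell$ and
$I'(m)_\ell$ lie in $U_\ell$ and meet the same plaques. Each lift of
$U_\ell$ contains exactly one lift of each of these two arcs. This gives
an equivariant bijection between the vertices of the two return graphs. A
leaf of $\tilde\lambda$ passes through the lifted discs one after another,
and by convexity it meets each of them in at most one plaque. So it meets
corresponding vertices, and it meets them in the same order. Thus the
bijection is an isomorphism of marked graphs.
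\end{proof}

It remains to transport sections by mapping classes. This is easiest for
sections which lie in a pants decomposition.

\begin{lemma}\label{natural}
Let $I$ be a short section for $\lambda$ which is contained in a pants
decomposition $P$ as in Lemma \ref{special}, and let $\phi\in\MCG$. Then
there is a short section $I'$ for $\phi\lambda$ such that, under a
bijection between the halves of $I$ and those of $I'$, we have
$T_{I'}(m)=\phi\,T_I(m)$ for all $m$.
\end{lemma}
\begin{proof}
Let $\lambda'=\phi\lambda$ and let $P'$ be the geodesic representative of
$\phi P$. If $\alpha\in\mathrm{Aut}(G)$ represents $\phi$, then $\phi$
induces a homeomorphism $f$ of $\partial\HH$ with
$f\circ\gamma=\alpha(\gamma)\circ f$ for $\gamma\in G$. Acting on the
endpoints of geodesics, $f$ sends the leaves of $\tilde\lambda$ to those
of $\tilde\lambda'$, and the lines of $\tilde P$ to those of $\tilde P'$.

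The endpoints determine whether two geodesics cross. They also determine
which of three disjoint geodesics crossing a fourth one separates the
other two. Hence $f$ induces an $\alpha$-equivariant bijection
\[F:\tilde\lambda\cap\tilde P\to\tilde\lambda'\cap\tilde P'\]
which preserves betweenness along each leaf and along each line of
$\tilde P$. Since $\lambda$ is maximal, it meets every curve of $P$. So on
each line of $\tilde P$, the map $F$ is a monotone bijection between
closed sets which are unbounded in both directions. Extending it affinely
over the gaps gives an $\alpha$-equivariant homeomorphism
$\tilde P\to\tilde P'$, which descends to a homeomorphism $P\to P'$.

Closed leaves correspond to closed leaves. Boundary leaves correspond to
boundary leaves, as these are the leaves through the endpoints of gaps. So
the images of the arcs $I_\ell$ and the points $p_\ell$ form a section
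$I'$ for $\lambda'$. Shortness, records and adjacency are defined in terms
of the order along the leaves and along the arcs, and $F$ respects both.
Therefore $I'$ is short, and $F$ induces an $\alpha$-equivariant
isomorphism from $T_I(m)$ to $T_{I'}(m)$.
\end{proof}

\section{Boundary amenability}

In this section we prove Theorem \ref{main}. Let $X$ be a compact
invariant set of maximal laminations, and for $\lambda\in X$ let
$d(\lambda)$ be twice the number of its special leaves. We first check
that the construction of Section 3 can be carried out measurably.

\begin{lemma}\label{borel}
The function $d$ is Borel. For each $\lambda\in X$ one can choose a short
section contained in a pants decomposition as in Lemma \ref{special}, and
a numbering of its halves, such that the resulting maps
$T_\lambda:\mathbb{N}^{d(\lambda)}\to\cZ$ have the following property. For
all $d_0$ and all $m\in\mathbb{N}^{d_0}$, the map
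$\lambda\mapsto T_\lambda(m)$ is Borel on $\{d=d_0\}$.
\end{lemma}
\begin{proof}
Fix a dense sequence $(q_i)$ in $\HH$. On the Borel set of those $\lambda$
for which $\tilde\lambda$ meets the segment $[q_i,q_j]$ but misses $q_i$,
let $b_{ij}(\lambda)$ be the first leaf met by this segment. The position
of the first intersection point is semicontinuous in $\lambda$, so
$b_{ij}$ is Borel. The leaves $b_{ij}(\lambda)$ are exactly the boundary
leaves of $\tilde\lambda$. Moreover, for each of the countably many lifts
of closed geodesics, being a leaf of $\tilde\lambda$ is a closed condition
on $\lambda$. Thus the lifts of the special leaves are listed by a
sequence of partially defined Borel functions of $\lambda$. Counting
$G$-orbits shows that $d$ is Borel.

Now make each of the following choices by taking the first admissible
entry of a fixed countable list. Choose a pants decomposition $P$ with no
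curve a leaf of $\lambda$. Choose a lift of each special leaf $\ell$ and a
line of $\tilde P$ which crosses this lift, and let $p_\ell$ be the
projection of the crossing point. Choose $N\in\mathbb{N}$ such that the
subarcs of $P$ of radius $1/N$ about the points $p_\ell$ form a short
section. On a half which misses $\lambda$, put $x_s(j)$ at distance
$1/(Nj)$ from $p_\ell$. Number the halves using the order of the chosen
lifts in our list and a fixed orientation of $P$.

The points at which boundary leaves of $\tilde\lambda$ cross $\tilde P$
are listed by countably many Borel functions of $\lambda$. Shortness,
being the $j$-th record, and adjacency of two given lifts of the arcs are
all expressed by countably many comparisons of the positions of such
points along leaves and along $\tilde P$. So these are Borel conditions.
Finally, $T_\lambda(m)$ is determined by the adjacency relation on its
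vertices, which the chosen lifts label by
$G\times\{1,\dots,d(\lambda)/2\}$.
\end{proof}

For $n\geq1$ and $\lambda\in X$, with $d=d(\lambda)$, define
\[\nu_n(\lambda)=\frac{1}{n^d}\sum_{m\in\{1,\dots,n\}^d}
\delta_{T_\lambda(m)}\ \in\Prob(\cZ).\]
By Lemma \ref{borel}, the maps $\nu_n$ are Borel.

\begin{proposition}\label{folner}
For all $\phi\in\MCG$ and $\lambda\in X$ we have
$\Vert\phi\,\nu_n(\lambda)-\nu_n(\phi\lambda)\Vert\to0$ as $n\to\infty$.
\end{proposition}
\begin{proof}
By Lemma \ref{natural}, the map $\phi\,T_\lambda$ comes from a short
section for $\phi\lambda$. So does $T_{\phi\lambda}$, and hence Lemma
\ref{translate} applies. After a permutation of the coordinates, which
does not change $\nu_n$, there are $a\in\mathbb{Z}^d$ and an integer
$R\geq\max_s\vert a_s\vert$ such that
\[T_{\phi\lambda}(m)=\phi\,T_\lambda(m+a)\quad
\text{whenever all }m_s>R.\]
Let $n>2R$. For $m\in\{R+1,\dots,n-R\}^d$, the term of
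$\nu_n(\phi\lambda)$ with index $m$ cancels the term of
$\phi\,\nu_n(\lambda)$ with index $m+a$. Consequently
\[\Vert\phi\,\nu_n(\lambda)-\nu_n(\phi\lambda)\Vert
\leq2\bigl(1-(1-2R/n)^d\bigr)\leq 4Rd/n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pick a point $T_0$ in each $\MCG$-orbit in $\cZ$. For $T$ in the orbit of
$T_0$, let $\theta(T)$ be the uniform probability measure on
$\{\phi\in\MCG\mid\phi T_0=T\}$. This set is finite by Lemma \ref{finite}.
The map $\theta$ is equivariant, and it extends linearly to an equivariant
map $\theta:\Prob(\cZ)\to\Prob(\MCG)$ which does not increase distances.
By Proposition \ref{folner}, the Borel maps $\zeta_n=\theta\circ\nu_n$
satisfy $\Vert\phi\,\zeta_n(\lambda)-\zeta_n(\phi\lambda)\Vert\to0$ for
all $\phi$ and $\lambda$. Proposition \ref{mazur} below now shows that the
action is topologically amenable.
\end{proof}

\section{Appendix: From Borel maps to continuous maps}

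The following statement involves no surfaces. It is a special case of
Renault's theorem \cite{Re15}, and it also follows from Theorem 3.3.7 of
\cite{AR00}; see \cite{O06} for its use in a similar setting. We give the
usual convexity argument so that the paper is self-contained.

\begin{proposition}\label{mazur}
Let a countable group $\Gamma$ act by homeomorphisms on a compact
metrizable space $X$. Suppose that there are Borel maps
$\zeta_n:X\to\Prob(\Gamma)$ with
$\Vert\phi\,\zeta_n(x)-\zeta_n(\phi x)\Vert\to0$ for all $\phi\in\Gamma$
and $x\in X$. Then the action is topologically amenable.
\end{proposition}
\begin{proof}
Fix a finite set $E\subset\Gamma$ and $\epsilon>0$. For a Borel map
$\xi:X\to\Prob(\Gamma)$ put
\[D_\xi(x)=\sum_{\phi\in E}\Vert\phi\,\xi(x)-\xi(\phi x)\Vert.\]
It suffices to find a continuous $\xi$ with $D_\xi<\epsilon$ everywhere.
Assume that there is none. Since $D_\xi$ is convex in $\xi$, the set
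\[K=\{u\in C(X,\mathbb{R})\mid u\geq D_\xi
\text{ for some continuous }\xi\}\]
is convex. It is disjoint from the open convex set
$W=\{u\mid\max u<\epsilon\}$. By the Hahn--Banach theorem, there is a
non-zero signed measure $\mu$ on $X$ with $\sup_W\mu\leq\inf_K\mu$. As
$\mu$ is bounded above on $W$, it is positive, and we normalize it to be a
probability measure. Then $\sup_W\mu=\epsilon$, so
$\int D_\xi\,d\mu\geq\epsilon$ for every continuous $\xi$.

By dominated convergence, $\int D_\zeta\,d\mu<\epsilon/2$ for some
$\zeta=\zeta_n$. Let $\omega=\sum_{\phi\in E}(\mu+\phi_*\mu)$. There is a
continuous map $\xi:X\to\Prob(\Gamma)$ with
$\int\Vert\xi-\zeta\Vert\,d\omega<\epsilon/2$. To find it, approximate
$\zeta$ by a Borel map with finitely many values $z_i\in\Prob(\Gamma)$.
Choose compact subsets $C_i$ of its level sets whose union has almost full
$\omega$-measure, and put $\xi=\sum_iu_iz_i$, where $(u_i)$ is a
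continuous partition of unity with $u_i=1$ on $C_i$. For this map,
\[\int D_\xi\,d\mu\leq\int D_\zeta\,d\mu+
\int\Vert\xi-\zeta\Vert\,d\omega<\epsilon,\]
which is a contradiction.
\end{proof}

\end{document}
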